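# Shy couplings without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two reflected Brownian motions in a bounded domain, adapted to a common filtration, form a shy coupling if with positive probability they stay a fixed distance apart forever. Benjamini, Burdzy and Chen asked whether a Euclidean domain that supports a shy coupling must support a rigid one, in which the second particle is a deterministic function of the first. We show that it need not. We treat the covariance between the particles as a control, and maximize the probability of containing the pair away from the diagonal. This probability equals one in three kinds of domains that admit no rigid shy coupling: real-analytic perturbations of a spherical shell in every dimension $d\ge9$, a box with two round holes in every dimension $d\ge2$, and a planar domain whose only isometry is the identity. The optimal couplings are explicit and strongly Markovian.

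## 1. Introduction

Consider two particles $X(\cdot)$, $Y(\cdot)$ that perform Brownian motion in a bounded domain $D\subset\mathbb R^d$, with normal reflection at its boundary. Their driving noises $B(\cdot)$, $\widetilde B(\cdot)$ are Brownian motions in one and the same filtration. The law of each particle is thus prescribed, but the cross-covariance rate
$$
J_{ij}(t)=\frac{d}{dt}\langle \widetilde B_i,B_j\rangle(t),\qquad 1\le i,j\le d,
$$
is not. It may depend on the whole past, and is constrained only by
$$
J(t)\in\mathcal K:=\{J\in\mathbb R^{d\times d}:\|J\|_{\rm op}\le1\}.\tag{1.1}
$$
Such a *co-adapted coupling* is called *shy* if
$$
\mathbb P\Big(\inf_{t\ge0}|X(t)-Y(t)|>0\Big)>0.\tag{1.2}
$$
The standard example is $Y=-X$ in an annulus. More generally, one can take $Y=g(X)$ for any isometry $g$ of $D$ with no fixed point in $\overline D$. A coupling of the form $Y=f(X)$, with $f$ deterministic, is called *rigid*.

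Is symmetry the only thing that can keep the particles apart? That is, if $D$ supports a shy coupling, must it support a rigid shy coupling?

*Answer:* No, not even if $D$ is simply connected and has real-analytic boundary. We construct Markovian couplings with $|X(t)-Y(t)|\ge1$ for all $t$, almost surely, in the following domains:

- arbitrarily small analytic perturbations of the shell $\{1<|p|<2\}$, in every dimension $d\ge9$ (Theorem 1);
- a box with two round holes, in every dimension $d\ge2$ (Theorem 2);
- a planar domain with three holes and no isometry other than the identity (Theorem 2).

None of these domains supports a rigid shy coupling.

The mechanism is the same in each case. We find a many-to-one map $\pi$, and choose the covariance in (1.1) so that
$$
\pi(X(t))+\pi(Y(t))=0,\qquad 0\le t<\infty.\tag{1.3}
$$
This requires the diffusion $\pi(X)$ to be symmetric under a change of sign. It does not require that symmetry to come from a map of $D$. In Theorem 1, $\pi$ is built from the quaternionic Hopf map $\mathbb R^8\to\mathbb R^5$, and the point is that the antipodal map of $\mathbb R^5$ is not induced by any isometry of $\mathbb R^8$. In Theorem 2, $\pi$ folds the domain onto one of its parts.

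*Relation to earlier work:* Shy couplings were introduced by Benjamini, Burdzy and Chen (2007), who raised the question above. It appears in Burdzy's list of open problems under the title "Are shy couplings necessarily rigid?" Those authors showed that on metric graphs shyness need not come from an isometry, and Theorem 2 is a Euclidean relative of that phenomenon. On manifolds without boundary, Pascu and Popescu (2016) construct shy couplings under curvature conditions, with no use of symmetry.

For bounded Euclidean domains the published results go in the direction of nonexistence. Benjamini, Burdzy and Chen (2007) and Kendall (2009) treat convex domains. Bramson, Burdzy and Kendall (2013, 2014) use pursuit games to treat CAT(0) domains and star-shaped domains, among others. We know of no earlier bounded Euclidean domain with a co-adapted shy coupling and no rigid one.

The containment problem and supersolution bound of Section 4 are adapted from Fernholz and Karatzas (2011). They reduce a question about all market models with covariance in a given compact convex set to a control problem: choose the covariance so as to maximize the probability that a diffusion is contained in the positive orthant. We replace the orthant by the complement of a neighborhood of the diagonal, and exhibit optimal feedback covariances. The view of a coupling as a control $J(\cdot)$ is found in Kendall (2007).

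Several ingredients are classical. The Hopf maps are harmonic morphisms [Baird and Wood (2003)], and their symmetries are described by Gluck, Warner and Ziller (1986). The trace invariant used in Lemma 3 is that of Ferus, Karcher and Münzner (1981). Domains assembled from reflected tiles are familiar from isospectral geometry [Gordon, Webb and Wolpert (1992)]. The second half of the proof of Proposition 1 is a version of the theorem of Arendt (2002) that diffusion determines the domain.

*Preview:* Section 2 describes the admissible couplings, and Section 3 identifies the rigid ones. Section 4 formulates the containment problem, and Section 5 gives conditions under which its value is one. Sections 6 and 7 construct the analytic examples and the examples with corners, respectively.

## 2. Reflected Brownian pairs with covariance uncertainty

We call a domain *regular* if it is bounded, connected and Lipschitz, and satisfies a uniform exterior sphere condition. An *inward normal* at $p\in\partial D$ is a unit vector $n$ such that, for some $\rho>0$, the open ball with center $p-\rho n$ and radius $\rho$ misses $D$. Reflected Brownian motion in $D$ is the $\overline D$-valued solution of the Skorokhod equation
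$$
X(t)=p+B(t)+\int_0^t n(s)\,dL(s).\tag{2.1}
$$
Here $L(\cdot)$ is continuous and nondecreasing, it grows only when $X(\cdot)\in\partial D$, and $n(s)$ is an inward normal at $X(s)$.

We use two known facts about regular domains.

**(R1)** Equation (2.1) has a pathwise unique strong solution for every $p\in\overline D$ [Saisho (1987)].

**(R2)** Its semigroup $(P_t)$ is that of the form $\frac12\int_D|\nabla u|^2$ on $H^1(D)$. For $t>0$ it has a continuous, strictly positive density on $\overline D\times\overline D$ [Bass and Hsu (1990, 1991)].

Let $m$ be normalized Lebesgue measure on $D$. By (R2) and Doeblin's argument, the law of $X(t)$ converges to $m$ in total variation, and $X(\cdot)$ a.s. visits every nonempty relatively open subset of $\overline D$. For $t>0$ the operator $P_t=P_{t/2}^2$ on $L^2(m)$ is positive definite and of trace class.

### 2.1. Admissible systems

An *admissible system* started at $(p,q)\in\overline D\times\overline D$ consists of a filtered probability space, two Brownian motions $B,\widetilde B$ in its filtration, and the solutions $X,Y$ of (2.1) driven by them from $p$ and $q$. We denote the collection of these systems by $\mathfrak M(p,q)$. The Kunita–Watanabe inequality gives (1.1) for each of them.

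### 2.2. Markovian admissible systems

Let $\mathcal S\subset\overline D\times\overline D$. A *Markovian admissible system on* $\mathcal S$ is a choice of admissible system for each starting point in $\mathcal S$, under which $(X,Y)$ is a time-homogeneous strong Markov process that never leaves $\mathcal S$.

## 3. Rigid couplings

The next result does not assume a common filtration. It therefore applies under the widest reading of the word "rigid."

**Proposition 1.** *Let $X,Y$ be reflected Brownian motions in a regular domain $D$, defined on one probability space. Suppose that $f:\overline D\to\overline D$ is Borel and that $Y(t)=f(X(t))$ a.s. for every $t>0$. Then $Y\equiv g(X)$ a.s. for a Euclidean isometry $g$ with $g(D)=D$.*

*In particular, if every isometry of $D$ has a fixed point in $\overline D$, then $D$ supports no rigid shy coupling.*

**Proof.** Put $Vu:=u\circ f$. For bounded Borel $u,v$ and $s\ge0$ we have
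$$
\mathbb E[u(Y(t))\,v(Y(t+s))]=\mathbb E[Vu(X(t))\,Vv(X(t+s))].
$$
Apply the Markov property on each side and let $t\to\infty$. This gives
$$
\langle u,P_sv\rangle=\langle Vu,P_sVv\rangle\qquad\text{in }L^2(m).
$$
The case $s=0$ shows that $f$ preserves $m$, so $V$ is an isometry of $L^2(m)$. For $s>0$ we get $V^*P_sV=P_s$, and taking traces gives
$$
\operatorname{Tr}\big(P_s(I-VV^*)\big)=0.
$$
Since $I-VV^*$ is an orthogonal projection and $P_s$ is positive definite, $VV^*=I$. Thus $V$ is unitary and commutes with the semigroup.

It follows that $V$ maps $H^1(D)$ onto itself and preserves the Dirichlet form. It also preserves products and distributions of functions, so it is an automorphism of the algebra $H^1\cap L^\infty$. On this algebra,
$$
2\int v|\nabla u|^2\,dm=2\int\nabla u\cdot\nabla(uv)\,dm-\int\nabla(u^2)\cdot\nabla v\,dm.
$$
Take $u(p)=\xi\cdot p$. The right-hand side is unchanged when $u,v$ are replaced by $Vu,Vv$, so
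$$
\int Vv\,|\nabla Vu|^2\,dm=|\xi|^2\int Vv\,dm\qquad\text{for all }v\in H^1\cap L^\infty.
$$
Hence $|\nabla(\xi\cdot f)|=|\xi|$ a.e. for every $\xi$, and the Jacobian matrix $Df$ is orthogonal a.e. As $D$ is Lipschitz, $f$ agrees a.e. with a Lipschitz map $g:\overline D\to\overline D$.

The same argument for $V^{-1}$ shows that $h:=V^{-1}(\mathrm{id})$ has a Lipschitz version. We have $h\circ g=\mathrm{id}$ a.e., hence everywhere, so $g$ is injective. By invariance of domain $g(D)$ is open, and therefore $g(D)\subset D$.

The operator $V$ commutes with the generator, so $\Delta(u\circ g)=(\Delta u)\circ g$ in $D$ for every $u\in C_c^\infty(D)$. Choosing $u$ linear near $g(p)$, we see that $g$ is harmonic near each $p\in D$. Since $|Dg|^2\equiv d$, we obtain
$$
0=\Delta|Dg|^2=2|D^2g|^2.
$$
Thus $g$ is the restriction of a Euclidean isometry. It maps the compact set $\overline D$ into itself, hence onto itself, and $g(D)=D$.

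Finally, $X(t)$ has a density, so $Y(t)=g(X(t))$ a.s. for each $t>0$. By continuity this holds for all $t$ simultaneously. If $g$ fixes a point of $\overline D$, then $X$ visits every neighborhood of that point, and $\inf_t|X(t)-Y(t)|=0$ a.s. $\square$

## 4. Maximizing the probability of containment

For $\varepsilon>0$, let $\mathcal T:=\inf\{t\ge0:|X(t)-Y(t)|\le\varepsilon\}$ and define the *containment function*
$$
Q_\varepsilon(T,p,q):=\sup_{\mathfrak M(p,q)}\mathbb P(\mathcal T>T).\tag{4.1}
$$
The associated Hamilton–Jacobi–Bellman operator is
$$
\widehat{\mathcal L}U:=\tfrac12(\Delta_p+\Delta_q)U+\sup_{J\in\mathcal K}\sum_{i,j}J_{ij}\,\frac{\partial^2U}{\partial q_i\,\partial p_j}.
$$

### 4.1. A fully nonlinear inequality

Let $\mathcal U_\varepsilon$ be the collection of nonnegative functions $U(\tau,p,q)$, of class $C^{1,2}$ on $[0,\infty)\times\{(p,q)\in\overline D\times\overline D:|p-q|\ge\varepsilon\}$, that satisfy
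$$
\partial_\tau U\ge\widehat{\mathcal L}U,\qquad U(0,\cdot,\cdot)\ge1,\tag{4.2}
$$
and whose derivatives along inward normals, in $p$ and in $q$, are nonpositive.

**Proposition 2.** *Every $U\in\mathcal U_\varepsilon$ satisfies $U\ge Q_\varepsilon$.*

**Proof.** Fix an admissible system. By Itô's rule, (1.1), (4.2) and the boundary conditions, the bounded nonnegative process $U(T-t,X(t),Y(t))$, stopped at $\mathcal T$, is a supermartingale on $[0,T]$. Its terminal value is at least $1$ on $\{\mathcal T>T\}$. Take expectations. $\square$

A supersolution that tends to zero as $\tau\to\infty$ thus rules out containment under all covariances at once. In the other direction, one covariance is enough to show that $Q_\varepsilon=1$.

### 4.2. The choice of covariance

Suppose we wish to maintain (1.3) for a smooth map $\pi$. The martingale parts of $\pi(X)$ and $\pi(Y)$ must cancel. So the matrix $A:=D\pi\,D\pi^\top$ must take the same value at the two positions $p$ and $q$. If it does, and if it is invertible, then the cancellation is achieved by
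$$
J=-D\pi(q)^\top A^{-1}D\pi(p)\in\mathcal K.\tag{4.3}
$$
This condition involves only the covariance of $\pi(X)$. The next section also takes care of the drift and the reflection.

## 5. A verification result

**Assumption A.** The domain $D$ is regular. There are open sets $O\subset\mathbb R^d$ and $\Omega=-\Omega\subset\mathbb R^k$, and a smooth proper map $\pi:O\to\Omega$. There are also smooth *even* functions $\psi$ and $a$ on $\Omega$, with values in $\mathbb R$ and in the positive definite $k\times k$ matrices, respectively. These satisfy:

1. $D\pi\,D\pi^\top=a\circ\pi$ and $\Delta\pi=0$.
2. With $\Psi:=\psi\circ\pi$, we have $D\cap O=\{\Psi>0\}$ and $\partial D\cap O=\{\Psi=0\}$, and $\nabla\Psi\ne0$ on the latter set.
3. Reflected Brownian motion started in $\overline D\cap O$ a.s. never leaves $O$.

**Proposition 3 (Verification).** *Under Assumption A, there is a Markovian admissible system on*
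$$
\mathcal S:=\{(p,q)\in(\overline D\cap O)^2:\ \pi(p)+\pi(q)=0\}.
$$

**Proof.** Set $\sigma:=a^{1/2}$ and $\gamma:=a\nabla\psi$. Then $\sigma$ is even, $\gamma$ is odd, and $D\pi\,\nabla\Psi=\gamma\circ\pi$. By condition 1, the matrix
$$
\Pi(p):=\sigma(\pi(p))^{-1}D\pi(p)
$$
has orthonormal rows. Guided by (4.3), define
$$
J(p,q):=-\Pi(q)^\top\Pi(p),\qquad R(q):=I-\Pi(q)^\top\Pi(q).
$$
The matrix $R(q)$ is the orthogonal projection onto the kernel of $D\pi(q)$. We have
$$
JJ^\top+RR^\top=I,\qquad D\pi(q)J=-\sigma(\pi(q))\,\Pi(p),\qquad D\pi(q)R=0.\tag{5.1}
$$

Fix $(p,q)\in\mathcal S$, and let $B,W$ be independent $d$-dimensional Brownian motions. Let $X$ solve (2.1). By conditions 2 and 3, we can write this equation as
$$
dX=dB+\nabla\Psi(X)\,dK,\qquad dK=dL/|\nabla\Psi(X)|.
$$
Now consider the equation
$$
dY=J(X,Y)\,dB+R(Y)\,dW+\nabla\Psi(Y)\,dK,\qquad Y(0)=q.\tag{5.2}
$$
No reflection is imposed here: the last term is driven by the boundary process of $X$. The coefficients are locally Lipschitz on $O$. So (5.2) has a pathwise unique solution, up to the time $\zeta$ by which it has left every compact subset of $O$ [Protter (2004), Chapter V].

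By (5.1), the process
$$
\widetilde B:=\int J(X,Y)\,dB+\int R(Y)\,dW
$$
has quadratic covariation $tI$ on $[0,\zeta)$. Put $\beta:=\int\Pi(X)\,dB$. Itô's rule, $\Delta\pi=0$ and (5.1) give
$$
\begin{aligned}
d\pi(X)&=\sigma(\pi(X))\,d\beta+\gamma(\pi(X))\,dK,\\
d\pi(Y)&=-\sigma(\pi(Y))\,d\beta+\gamma(\pi(Y))\,dK.
\end{aligned}
$$
Since $\sigma$ is even and $\gamma$ is odd, both $\pi(X)$ and $-\pi(Y)$ solve
$$
d\eta=\sigma(\eta)\,d\beta+\gamma(\eta)\,dK,\qquad\eta(0)=\pi(p).
$$
These coefficients are locally Lipschitz on $\Omega$. Hence $\pi(Y)=-\pi(X)$ on $[0,\zeta)$.

On a bounded time interval, $X$ stays in a compact subset of $O$. Since $\pi$ is proper, so does $Y$. Therefore $\zeta=\infty$, and $\widetilde B$ is a Brownian motion by Lévy's theorem.

Because $\psi$ is even, $\Psi(Y)\equiv\Psi(X)$. Thus $Y$ stays in $\overline D$, and it lies on $\partial D$ exactly when $X$ does. In particular, $K$ grows only when $Y\in\partial D$, where $\nabla\Psi(Y)$ is a positive multiple of the inward normal. So (5.2) is the Skorokhod equation driven by $\widetilde B$, and the system is admissible.

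The equations for $(X,Y)$ are time-homogeneous and have pathwise unique solutions. This gives the strong Markov property. $\square$

## 6. An example with analytic boundary

### 6.1. Preparatory steps

Identify $\mathbb R^8$ with the space $\mathbb H^2$ of pairs of quaternions $x=(u,v)$. Let $C_1(u,v):=(u,-v)$, and let $C_2,\dots,C_5$ be the maps
$$
(u,v)\longmapsto(ev,\bar e u),\qquad e=1,\mathrm i,\mathrm j,\mathrm k.
$$
These are symmetric matrices with trace zero. Composing the maps indexed by $e$ and $e'$ gives $(u,v)\mapsto(e\bar e'u,\bar ee'v)$. From this we read off
$$
C_iC_j+C_jC_i=2\delta_{ij}I,\qquad C_1C_2C_3C_4C_5=-I.\tag{6.1}
$$
Indeed, for the second identity, $C_2C_3$ multiplies $(u,v)$ on the left by $(-\mathrm i,\mathrm i)$, and $C_4C_5$ by $(-\mathrm i,-\mathrm i)$. Hence $C_2C_3C_4C_5=-C_1$.

The Hopf map $F:\mathbb R^8\to\mathbb R^5$ has components $F_i(x):=\langle C_ix,x\rangle$. Equivalently, $F(u,v)=(|u|^2-|v|^2,\,2u\bar v)$. It satisfies
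$$
|F(x)|=|x|^2,\qquad\Delta F=0,\qquad DF(x)\,DF(x)^\top=4|F(x)|\,I.\tag{6.2}
$$

**Lemma 1.** *If $F(\tilde x)=-F(x)$, then $|\tilde x|=|x|$ and $\langle x,\tilde x\rangle=0$.*

**Proof.** The first claim follows from (6.2). For the second we may assume $y:=F(x)\ne0$. Put $C_y:=\sum_iy_iC_i$. By (6.1) we have $|C_yx|=|y||x|$, while $\langle C_yx,x\rangle=|y|^2=|y||x|^2$. Equality in the Cauchy–Schwarz inequality gives $C_yx=|y|x$. In the same way, $C_y\tilde x=-|y|\tilde x$. Thus $x$ and $\tilde x$ lie in different eigenspaces of a symmetric matrix. $\square$

### 6.2. The domain

Let $d\ge9$, and write points of $\mathbb R^d$ as $p=(z,w,x)\in\mathbb R\times\mathbb R^{d-9}\times\mathbb R^8$. The polynomial
$$
\Theta(p):=\sum_{i=1}^5z^{2i-1}\big(|w|^2+|x|^2\big)^{5-i}F_i(x)
$$
is homogeneous of degree $11$, and $|\Theta|\le5$ on the unit sphere. For $0<\delta<1/10$, define
$$
D_\delta:=\big\{p:\ |p|^2+\delta z^2>1,\ \ |p|<2+\delta\,\Theta(p/|p|)\big\}.\tag{6.3}
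$$
This is the region between two disjoint real-analytic radial graphs over the unit sphere. It is regular and simply connected. As $\delta\downarrow0$, its boundary converges smoothly to that of $\{1<|p|<2\}$.

**Lemma 2.** *The domain $D_\delta$ satisfies Assumption A, with $O=\{x\ne0\}$ and $\pi(z,w,x)=(z,w,F(x))$.*

**Proof.** Let $\Omega:=\{(z,w,y):y\in\mathbb R^5\setminus\{0\}\}$. By (6.2), the map $\pi:O\to\Omega$ is proper, and condition 1 holds with the even function
$$
a(z,w,y)=\operatorname{diag}\big(I_{d-8},\,4|y|I_5\big).
$$

For $p\ne0$, put
$$
\Psi(p):=\big(|p|^2+\delta z^2-1\big)\big(2+\delta\,\Theta(p/|p|)-|p|\big).
$$
The two factors are never both nonpositive, and each has nonzero radial derivative. So $\Psi$ is a defining function of $D_\delta$. Substituting $|x|^2=|y|$ and $F(x)=y$ expresses $\Psi$ as $\psi\circ\pi$, with $\psi$ smooth on $\Omega$. Each term of $\Theta$ is odd in $z$, odd in $y$ and even in $w$. Hence $\psi$ is even, and condition 2 holds.

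For condition 3, note that $\Psi$ is smooth away from the origin and even in $x$. Thus $|\nabla_x\Psi|\le c|x|$ on $\overline{D_\delta}$ for some constant $c$. Let $x(\cdot)$ be the $\mathbb R^8$-component of the reflected Brownian motion, with $x(0)\neq0$, and write the reflection term as $\nabla\Psi(X)\,dK$. Before the first zero $\tau$ of $x(\cdot)$, Itô's rule gives
$$
\log|x(t)|\ \ge\ \log|x(0)|+M(t)+3\int_0^t\frac{ds}{|x(s)|^2}-cK(t),
$$
where $M$ is a continuous local martingale on $[0,\tau)$. On $\{\tau<\infty\}$ we would have $M(t)\to-\infty$ as $t\uparrow\tau$. This has probability zero, since $M$ is a time-changed Brownian motion. $\square$

**Lemma 3.** *Every isometry of $D_\delta$ fixes the point $(3/2,0,0)\in D_\delta$.*

**Proof.** An isometry $g$ of $D_\delta$ preserves the bounded component of the complement of $\overline{D_\delta}$. This component is the ellipsoid $\{|p|^2+\delta z^2<1\}$, whose unique shortest axis is the $z$-axis. Therefore
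$$
g(z,w,x)=(\pm z,\,G(w,x)),\qquad G\in \mathrm O(d-1).
$$
The isometry also preserves the outer boundary. So $\Theta\circ g=\Theta$ on the unit sphere, and by homogeneity everywhere.

Suppose the sign is negative. Let $\widehat C_i:=0\oplus C_i$, acting on $\mathbb R^{d-9}\oplus\mathbb R^8$. Comparing the coefficients of $z^{2i-1}$ in $\Theta\circ g=\Theta$ gives
$$
G^\top\widehat C_iG=-\widehat C_i,\qquad i=1,\dots,5.
$$
Multiply these five identities and take traces. We find that $\widehat C_1\cdots\widehat C_5$ has trace zero. By (6.1) its trace is $-8$, a contradiction. So the sign is positive, and $g$ fixes the $z$-axis pointwise. $\square$

These results combine as follows.

**Theorem 1.** *Let $d\ge9$ and $0<\delta<1/10$. The simply connected real-analytic domain $D_\delta$ supports a co-adapted, strongly Markovian coupling of reflected Brownian motions with*
$$
\mathbb P\big(|X(t)-Y(t)|\ge1\ \text{ for all }t\ge0\big)=1.\tag{6.4}
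$$
*It supports no rigid shy coupling.*

**Proof.** Lemma 2 and Proposition 3 give a Markovian admissible system on $\mathcal S$. This set is nonempty: take $z=0$ and $w=0$ for both points, with $x=(3/2,0)$ for one and $x=(0,3/2)$ for the other. If $(p,q)\in\mathcal S$ and $p=(z,w,x)$, then Lemma 1 gives
$$
|p-q|^2=4z^2+4|w|^2+2|x|^2\ \ge\ 2|p|^2\ \ge\ \frac2{1+\delta}>1.
$$
This proves (6.4). The last assertion follows from Lemma 3 and Proposition 1. $\square$

## 7. Examples with corners

In low dimensions we replace the Hopf map by a fold. Given $b\in(0,\infty)^d$, set
$$
\pi(p):=(|p_1|-b_1,\dots,|p_d|-b_d).
$$
We shall choose a *tile* $E\subset\prod_i(-b_i,b_i)$ with $E=-E$. For a sign vector $s\in\{-1,1\}^d$, define
$$
\phi_s(\xi):=\big(s_i(b_i+\xi_i)\big)_{1\le i\le d}.
$$
We call $\phi_s(\overline E)$ a *cell*. The map $\pi$ takes each cell isometrically onto $\overline E$. Our domain $D$ will be the interior of a union of cells.

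**Example I** ($d\ge2$). Take $b=(1,\dots,1)$, and let $E$ be $(-1,1)^d$ with the closed ball of radius $1/2$ about the origin removed. Use the two cells $s=(\pm1,1,\dots,1)$. Then $D$ is the box $(-2,2)\times(0,2)^{d-1}$ with two round holes.

**Example II** ($d=2$). Take $b=(1,2)$. Let $E$ be the rectangle $(-1,1)\times(-2,2)$ with five closed discs of radius $1/2$ removed, centered at the origin and at the four corners. Use the three cells $s=(1,1),\ (-1,1),\ (1,-1)$. Then $D$ is an L-shaped domain with circular notches and three round holes.

In both examples $E$ and $D$ are regular, since their smooth boundary pieces meet in convex right angles. We call the common face of two cells a *wall*. Distinct walls are disjoint, cells meet only along walls, and each wall meets $\partial D$ orthogonally.

Let $\Gamma\subset\overline E$ be the image of the walls under $\pi$. In Example I it is the face $\{\xi_1=-1\}$. In Example II it is the union of the faces $\{\xi_1=-1\}$ and $\{\xi_2=-2\}$. Since the corners were removed in Example II, in both cases
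$$
\operatorname{dist}(\Gamma,-\Gamma)>0.\tag{7.1}
$$

### 7.1. Folding one particle

For $p$ in the cell $s$, let $\Sigma(p):=\operatorname{diag}(s)$. On a wall, make a fixed choice between the two cells.

**Lemma 4.** *If $X$ solves (2.1) in $D$, then $\pi(X)$ solves the Skorokhod equation in $E$ driven by the Brownian motion $\int\Sigma(X)\,dB$.*

**Proof.** It suffices to check this on stochastic intervals during which $X$ stays in a small ball. Near a point off the walls, $\pi$ agrees with an isometry that carries $D$ locally onto $E$, and the claim is immediate.

Near a point of a wall contained in $\{p_i=0\}$, the other coordinates are transformed by a fixed isometry. For the $i$th coordinate, Tanaka's formula gives
$$
d|X_i|=\operatorname{sgn}(X_i)\,dX_i+d\ell,
$$
where $\ell$ is nondecreasing and grows only on the wall. The value of the sign on the wall is immaterial: $X$ spends zero time there, and there the inward normals of $D$ have zero $i$th component. Consequently,
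$$
d\pi(X)=\Sigma(X)\,dB+\Sigma(X)\,n\,dL+e_i\,d\ell,
$$
where $e_i$ is the $i$th unit vector.

When $L$ grows, $\Sigma(X)n$ is an inward normal of $E$ at $\pi(X)$. When $\ell$ grows, $\pi(X)$ lies on the face $\{\xi_i=-b_i\}$, where $e_i$ is an inward normal. The normal cones of $E$ are convex, so the last two terms together form a reflection term as in (2.1). $\square$

### 7.2. The two particles take turns

**Proposition 4.** *In Examples I and II there is a Markovian admissible system on*
$$
\mathcal S:=\{(p,q)\in\overline D\times\overline D:\ \pi(p)+\pi(q)=0\},
$$
*with cross-covariance $J=-\Sigma(Y)\Sigma(X)$.*

**Proof.** Fix $(p,q)\in\mathcal S$ and a Brownian motion $W$. By (7.1), at least one of $p,q$ is off the walls. Say it is $q$, and let $s$ be its cell.

In the first stage, $X$ leads: it solves (2.1) in $D$, driven by $W$. We set
$$
Y:=\phi_s(-\pi(X))\tag{7.2}
$$
until $Y$ reaches a wall. By Lemma 4 and $E=-E$, the process $Y$ solves the Skorokhod equation in its cell, driven by $-\int\Sigma(Y)\Sigma(X)\,dW$. Off the walls, the cell coincides locally with $\overline D$. So during this stage $Y$ solves the Skorokhod equation in $D$.

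When $Y$ reaches a wall, we have $\pi(X)\in-\Gamma$. By (7.1), $X$ is then off the walls. We exchange the roles of the particles and let $Y$ lead, driven by the subsequent increments of $W$, until $X$ reaches a wall. We continue in this manner.

The stages cannot accumulate at a finite time. In every stage, $\pi(X)=-\pi(Y)$ solves the Skorokhod equation in $E$, driven by an orthogonal transform of $W$. Extend this driving process by the increments of $W$ beyond any accumulation time. By (R1), $\pi(X)$ agrees up to that time with a process that is continuous on $[0,\infty)$. But in each completed stage after the first, $\pi(X)$ travels between $\Gamma$ and $-\Gamma$. By (7.1), this can happen only finitely often in bounded time.

The noises driving $X$ and $Y$ are integrals of orthogonal matrices against $W$. They are therefore Brownian motions in a common filtration. So the system is admissible, stays in $\mathcal S$, and has the stated cross-covariance.

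For the Markov property, consider any admissible system that stays in $\mathcal S$. A particle cannot change cells without reaching a wall, so (7.2) is forced during the first stage, and its analogue during each later stage. Given the past at the start of a stage, the leader is a reflected Brownian motion. Thus the law of such a system is determined by its starting point. Conditionally on the past at a finite stopping time, the shifted pair is again an admissible system that stays in $\mathcal S$. The strong Markov property follows. $\square$

**Theorem 2.** *Each of the domains in Examples I and II supports a co-adapted, strongly Markovian coupling of reflected Brownian motions that satisfies (6.4). Neither supports a rigid shy coupling. The domain in Example II has no isometry other than the identity.*

**Proof.** Use the system of Proposition 4. The map $\pi$ is $1$-Lipschitz, and $|\xi|\ge1/2$ on $\overline E$. Hence on $\mathcal S$ we have
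$$
|p-q|\ge|\pi(p)-\pi(q)|=2|\pi(p)|\ge1.
$$

In Example I, an isometry of $D$ preserves its convex hull, which is a box. It therefore fixes the center $(0,1,\dots,1)$ of the box, and this point belongs to $D$.

In Example II, an isometry permutes the centers $(1,2)$, $(-1,2)$, $(1,-2)$ of the three holes. These form a scalene triangle, so the isometry is the identity.

In both cases Proposition 1 excludes rigid shy couplings. $\square$

*Interpretation:* Think of Example I as two rooms, each with a pillar at its center, joined along an open side. The particles occupy opposite positions relative to their pillars, whether or not they share a room. Whenever one of them crosses between the rooms, the other bounces off an end face of the box. Folding makes these two events look alike, though no isometry of the domain can match them.

**Corollary.** *In each domain of Theorems 1 and 2, and for $0<\varepsilon<1$, we have $Q_\varepsilon(T,\cdot,\cdot)=1$ on $\mathcal S$ for every $T$. The supremum in (4.1) is attained by one Markovian system for all horizons, and every $U\in\mathcal U_\varepsilon$ satisfies $U\ge1$ on $[0,\infty)\times\mathcal S$. By contrast, $\mathbb P(\mathcal T>T)\to0$ as $T\to\infty$ under every rigid coupling.*

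This follows from the two theorems and Propositions 1 and 2.

**Remark.** Theorem 2 answers the question of Benjamini, Burdzy and Chen in every dimension, and Theorem 1 shows that no smoothness hypothesis can restore rigidity when $d\ge9$. We do not know whether rigidity holds for smooth domains when $2\le d\le8$. None of our domains is contractible, and we do not decide whether a contractible domain can support a shy co-adapted coupling.

## References

Arendt, W. (2002). Does diffusion determine the body? *J. Reine Angew. Math.* **550** 97–123.

Baird, P. and Wood, J. C. (2003). *Harmonic Morphisms Between Riemannian Manifolds.* Oxford Univ. Press, Oxford.

Bass, R. F. and Hsu, P. (1990). The semimartingale structure of reflecting Brownian motion. *Proc. Amer. Math. Soc.* **108** 1007–1010.

Bass, R. F. and Hsu, P. (1991). Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains. *Ann. Probab.* **19** 486–508.

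Benjamini, I., Burdzy, K. and Chen, Z.-Q. (2007). Shy couplings. *Probab. Theory Related Fields* **137** 345–377.

Bramson, M., Burdzy, K. and Kendall, W. S. (2013). Shy couplings, CAT(0) spaces, and the Lion and Man. *Ann. Probab.* **41** 744–784.

Bramson, M., Burdzy, K. and Kendall, W. S. (2014). Rubber bands, pursuit games and shy couplings. *Proc. Lond. Math. Soc.* **109** 121–160.

Burdzy, K. My favorite open problems. Online list, Univ. Washington.

Fernholz, D. and Karatzas, I. (2011). Optimal arbitrage under model uncertainty. *Ann. Appl. Probab.* **21** 2191–2225.

Ferus, D., Karcher, H. and Münzner, H. F. (1981). Cliffordalgebren und neue isoparametrische Hyperflächen. *Math. Z.* **177** 479–502.

Gluck, H., Warner, F. and Ziller, W. (1986). The geometry of the Hopf fibrations. *Enseign. Math.* **32** 173–198.

Gordon, C., Webb, D. and Wolpert, S. (1992). Isospectral plane domains and surfaces via Riemannian orbifolds. *Invent. Math.* **110** 1–22.

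Kendall, W. S. (2007). Coupling all the Lévy stochastic areas of multidimensional Brownian motion. *Ann. Probab.* **35** 935–953.

Kendall, W. S. (2009). Brownian couplings, convexity, and shy-ness. *Electron. Commun. Probab.* **14** 66–80.

Pascu, M. N. and Popescu, I. (2016). Shy and fixed-distance couplings of Brownian motions on manifolds. *Stochastic Process. Appl.* **126** 628–650.

Protter, P. E. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

Saisho, Y. (1987). Stochastic differential equations for multi-dimensional domain with reflecting boundary. *Probab. Theory Related Fields* **74** 455–477.
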